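\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.3\linespacing}%
  {\normalfont\scshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Kn}{K^{(n)}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[A Short Proof of the Arlotto--Steele Theorem]
{A Short Proof of the Arlotto--Steele \\ Central Limit Theorem for \\ Non-Homogeneous Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


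\begin{abstract}
We give a short, self-contained proof of the central limit theorem of \citet{AS} for sums in which each term depends on several consecutive states of a non-homogeneous Markov chain. The idea is to update the usual martingale only once per mixing time. A single first moment estimate, used twice, then bounds both the martingale differences and the variance of the sum of their squares. The cross moment estimates of the earlier martingale proofs are not needed.

\medskip
\noindent{\sc Mathematics Subject Classification (2020)}:
Primary: 60F05, 60J05; Secondary: 60G42, 90C40.

\medskip
\noindent{\sc Key Words:}
non-homogeneous Markov chain, central limit theorem, ergodic coefficient, martingale, blocking.
\end{abstract}

\maketitle

\section{Total Rewards and Their Gaussian Limits}\label{se:intro}

When a Markov policy is used in a decision problem with a finite horizon, the successive states form a Markov chain whose transition law changes as the deadline approaches. The reward for a period is often settled only after a few more transitions have been seen. \citet{AS} extended the central limit theorem of \citet{Dob} so that it covers sums of such rewards, and they applied their result to inventory control and to the online selection of alternating subsequences. Our purpose is to give a simpler proof of their theorem under exactly their hypotheses.

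\subsection*{The Chain and the Sum}

Fix an integer $m\geq 0$. For each $n$, let $\{X_{n,i}: 1\leq i\leq n+m\}$ be a Markov chain on a Borel space $\X$ with an arbitrary initial law and with transition kernels $\Kn_{i,i+1}$. Given measurable functions $f_{n,i}:\X^{1+m}\to\R$, put
$$
Z_{n,i}=f_{n,i}(X_{n,i},\ldots,X_{n,i+m})
\quad\text{and}\quad
S_n=\sum_{i=1}^n Z_{n,i}.
$$
The \emph{contraction coefficient} of a kernel $K$ and the \emph{minimal ergodic coefficient} of the $n$th chain are
$$
\delta(K)=\sup_{x,x',B}|K(x,B)-K(x',B)|
\quad\text{and}\quad
\alpha_n=1-\max_{1\leq i<n}\delta(\Kn_{i,i+1}),
$$
where the supremum runs over all $x,x'\in\X$ and all Borel sets $B$. The last $m$ kernels play no part in $\alpha_n$, and nothing will be assumed about them.

\subsection*{Main Result: The Arlotto--Steele CLT}

\begin{theorem}[\citealp{AS}]\label{th:CLT}
Suppose that the constants $C_n$ satisfy
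\begin{equation}\label{eq:hyp}
\max_{1\leq i\leq n}\|f_{n,i}\|_\infty\leq C_n
\quad\text{and}\quad
C_n^2\alpha_n^{-2}=o(\Var[S_n]).
\end{equation}
Then
\begin{equation}\label{eq:CLT}
\frac{S_n-\E[S_n]}{\sqrt{\Var[S_n]}}\Longrightarrow N(0,1)
\qquad\text{as } n\to\infty.
\end{equation}
\end{theorem}

It is implicit in the statement that $\alpha_n$ and $\Var[S_n]$ are positive for large $n$, and we consider only such $n$.

\subsection*{Plan of the Argument}

Section \ref{se:earlier} explains what makes the proof short and where its ingredients come from. Section \ref{se:forgetting} gives the one estimate that we need, Section \ref{se:martingale} applies it twice, and Section \ref{se:end} deduces Theorem \ref{th:CLT}. No limit theorem for martingales or for mixing sequences is assumed; the deepest fact that we quote is L\'evy's continuity theorem. Section \ref{se:final} records an extension that has the same proof.

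\section{On One Step vs Many Steps and the Earlier Proofs}\label{se:earlier}

For $m=0$, \citet{Dob} argued by comparing well separated blocks of summands with independent ones. \citet{SV} found a much shorter argument based on the martingale approximation of \citet{Gor}, and this is the argument that \citet{AS} extended to all $m$. Summands that depend on two consecutive states are also treated by \citet{BBH} for a special class of finite chains and by \citet{DS} under uniform ellipticity. \citet{Pel} and \citet{VN} give other sufficient conditions for the case $m=0$.

\subsection*{A Lost Power of $\alpha_n$}

The main task in a martingale proof is to show that the sum of the squared differences, or of their conditional expectations, is concentrated. If the martingale is updated at every step, its differences are $O(C_n\alpha_n^{-1})$, and their squares may stay correlated for about $\alpha_n^{-1}$ steps. Simply adding up the covariance bounds then gives $O(C_n^2\alpha_n^{-3}\Var[S_n])$ for the variance of the sum of squares. This has one more factor of $\alpha_n^{-1}$ than \eqref{eq:hyp} can absorb.

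\citet{SV} and \citet{AS} avoid the loss by returning from the martingale to the original summands, expanding the square of their sum, and bounding the oscillation of each conditional expectation of a product $Z_{n,j}Z_{n,k}$. For $m\geq1$ this leads to four ranges of indices and five separate sums \citep[Sections 5 and 6]{AS}.

Here the martingale is updated only once every $m+\lceil\alpha_n^{-1}\rceil$ steps. Its differences are \emph{still} $O(C_n\alpha_n^{-1})$, but their squares now decorrelate within $O(1)$ updates, so the simple covariance bound loses nothing. The cross moment analysis disappears, for $m=0$ as well as for $m\geq 1$, and the look-ahead parameter affects only the length of a block.

\subsection*{Sources of the Ingredients}

What we contribute is the observation that this change of time scale gives the full theorem. The tools themselves are known. The value to-go martingale is that of \citet{SV} and \citet{AS}, formed here from block sums, and both papers use non-negativity in a variance expansion as we do in Lemma \ref{lm:Q}. For sequences of expanding maps with a fixed mixing rate, decay of correlations is applied directly to squared martingale differences by \citet{CR} and \citet{DH}. Blocks whose length is a mixing time are used for concentration inequalities by \citet{Pau}, and \citet{Haf} uses blocks chosen by their variance to get rates of convergence for mixing arrays. The product argument of Section \ref{se:end} is due to \citet{McL}.

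\section{On Blocks and Forgetting}\label{se:forgetting}

We now fix $n$ and drop it from the notation. For a bounded measurable function $h$ on $\X$, write $\Osc(h)=\sup h-\inf h$ and $(Kh)(x)=\int K(x,dy)h(y)$. The identity
$$
(Kh)(x)-(Kh)(x')=\int_{\inf h}^{\sup h}\big\{K(x,\{h>s\})-K(x',\{h>s\})\big\}\,ds
$$
gives the familiar bound
\begin{equation}\label{eq:osc}
\Osc(Kh)\leq\delta(K)\Osc(h).
\end{equation}

To avoid boundary cases, pick a point $x_*\in\X$ and set $X_i=x_*$ for $i\leq 0$ and for $i>n+m$. The extended sequence is a Markov chain, and the added kernels have $\delta=0$ since they do not depend on the starting point. Thus all but at most $m$ of the one-step kernels have $\delta\leq1-\alpha$. We take the block length to be
$$
b=m+\lceil\alpha^{-1}\rceil .
$$
Since $(1-\alpha)^{b-m}\leq e^{-1}<1/2$, repeated use of \eqref{eq:osc} shows that
\begin{equation}\label{eq:half}
\Osc(K_{i,i+b}h)\leq\tfrac12\Osc(h)\qquad\text{for every integer } i,
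\end{equation}
where $K_{i,j}$ is the transition kernel from time $i$ to time $j$. Finally, we let $N=\lceil(n+m)/b\rceil$, and we introduce
$$
\G_k=\sigma\{X_i: i\leq kb\}
\quad\text{and}\quad
\H_k=\sigma\{X_i:(k-2)b\leq i\leq kb\}.
$$
Here $\G_k$ holds the whole history through block $k$, while $\H_k$ holds only the last two blocks. The $\sigma$-field $\G_0$ is trivial. Relations between random variables are understood to hold almost surely.

\begin{lemma}[Forgetting Bound]\label{lm:forget}
Suppose that for each $1\leq \ell\leq N$ the random variable $W_\ell$ is $\H_\ell$-measurable and takes its values in an interval of length $c$. Then
$$
\bigg|\sum_{\ell=k+1}^N\big(\E[W_\ell\,|\,\G_k]-\E[W_\ell]\big)\bigg|\leq 3c
\qquad\text{for } 0\leq k\leq N.
$$
\end{lemma}

\begin{proof}
The term with $\ell=k+1$ has absolute value at most $c$. For $\ell\geq k+2$, the Markov property gives $\E[W_\ell\,|\,\G_{\ell-2}]=h(X_{(\ell-2)b})$ for a function $h$ with $\Osc(h)\leq c$. Hence $\E[W_\ell\,|\,\G_k]=g(X_{kb})$ with $g=K_{kb,(\ell-2)b}h$, and \eqref{eq:half} gives $\Osc(g)\leq 2^{-(\ell-k-2)}c$. The variable $g(X_{kb})$ is within $\Osc(g)$ of its mean $\E[W_\ell]$, so these terms together contribute at most $2c$.
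\end{proof}

\section{A Martingale That Moves Once per Block}\label{se:martingale}

We assign each summand to the block in which its value becomes known. That is, for $1\leq k\leq N$ we let
$$
Y_k=\frac{1}{\sqrt{\Var[S]}}\sum_{\substack{1\leq i\leq n\\ (k-1)b<i+m\leq kb}}\big(Z_i-\E[Z_i]\big).
$$
Because $m\leq b$, the variable $Y_k$ is $\H_k$-measurable. Next we set
$$
V_k=\E[Y_{k+1}+\cdots+Y_N\,|\,\G_k]
\quad\text{and}\quad
d_k=Y_k+V_k-V_{k-1}.
$$
We have $\E[Y_k+V_k\,|\,\G_{k-1}]=V_{k-1}$, so $d_1,\ldots,d_N$ are martingale differences for the filtration $\{\G_k\}$. Also $V_0=V_N=0$, so telescoping and orthogonality give
\begin{equation}\label{eq:decomp}
M:=\frac{S-\E[S]}{\sqrt{\Var[S]}}=\sum_{k=1}^N d_k
\quad\text{and}\quad
\sum_{k=1}^N\E[d_k^2]=1 .
\end{equation}
Our first use of Lemma \ref{lm:forget} shows that the differences are small.

\begin{lemma}[Small and Local Differences]\label{lm:d}
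Each $d_k$ is $\H_k$-measurable, and
$$
|d_k|\leq\epsilon:=\frac{14\,bC}{\sqrt{\Var[S]}}.
$$
\end{lemma}

\begin{proof}
The sum $Y_{k+1}+\cdots+Y_N$ involves no state before time $(k-1)b$. Given $\G_k$, the law of the states after time $kb$ depends only on $X_{kb}$. Therefore $V_k$ is a function of $X_{(k-1)b},\ldots,X_{kb}$, and all three terms of $d_k$ are $\H_k$-measurable.

Each $Y_k$ has mean zero and at most $b$ summands, so it lies in an interval of length $c=2bC/\sqrt{\Var[S]}$ that contains zero. Lemma \ref{lm:forget} gives $|V_k|\leq3c$ for all $k$, and so $|d_k|\leq 7c=\epsilon$.
\end{proof}

Since the differences are as local as the block sums, Lemma \ref{lm:forget} also applies to their squares.

\begin{lemma}[Concentration of the Sum of Squares]\label{lm:Q}
The sum $Q=d_1^2+\cdots+d_N^2$ satisfies $\E[(Q-1)^2]\leq7\epsilon^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:decomp} we have $\E[Q]=1$. If we expand the variance of $Q$ and condition on $\G_k$, we find
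$$
\E[(Q-1)^2]=\sum_{k=1}^N\Var[d_k^2]
+2\sum_{k=1}^N\E\bigg[d_k^2\sum_{\ell=k+1}^N\big(\E[d_\ell^2\,|\,\G_k]-\E[d_\ell^2]\big)\bigg].
$$
Here $\Var[d_k^2]\leq\E[d_k^4]\leq\epsilon^2\E[d_k^2]$, and Lemma \ref{lm:forget} with $W_\ell=d_\ell^2\in[0,\epsilon^2]$ bounds the inner sum by $3\epsilon^2$. The total is at most $7\epsilon^2\sum_k\E[d_k^2]=7\epsilon^2$.
\end{proof}

\section{Conclusion of the Proof of Theorem \ref{th:CLT}}\label{se:end}

Now let $n\to\infty$. Since $b\leq(m+2)\alpha^{-1}$, the hypothesis \eqref{eq:hyp} gives $\epsilon\to0$, and then Lemma \ref{lm:Q} gives $Q\to1$ in probability. At this point \eqref{eq:CLT} follows from the martingale central limit theorem of \citet{McL}. For bounded differences his argument takes only a few lines, so we include it.

Fix $t\in\R$, write $\ii=\sqrt{-1}$, and consider the product
$$
T=\prod_{k=1}^N(1+\ii t\,d_kI_k),
\qquad\text{where } I_k=\1(d_1^2+\cdots+d_{k-1}^2\leq2).
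$$
Each $I_k$ is $\G_{k-1}$-measurable, so successive conditioning gives $\E[T]=1$. Moreover, $T$ is bounded uniformly in $n$ because
$$
|T|^2=\prod_{k=1}^N(1+t^2d_k^2I_k)\leq\exp\{t^2(2+\epsilon^2)\}.
$$
For real $x$ with $|x|\leq1/2$ one has $|\log(1+\ii x)-\ii x-x^2/2|\leq|x|^3$. On the event $\{Q\leq2\}$ every $I_k$ equals one, so on this event, once $|t|\epsilon\leq1/2$, we have
$$
T=\exp\{\ii tM+t^2Q/2+R\}
\qquad\text{with } |R|\leq|t|^3\epsilon\,Q .
$$
Since $Q\to1$ in probability, the difference $T-\exp\{\ii tM+t^2/2\}$ tends to zero in probability. It is uniformly bounded, so its expectation tends to zero as well. Thus $\E[e^{\ii tM}]\to e^{-t^2/2}$, and L\'evy's continuity theorem completes the proof of Theorem \ref{th:CLT}. \qed

\section{A Closing Observation}\label{se:final}

The block length entered the proof through just three facts: the inequality $m\leq b$, the contraction \eqref{eq:half}, and the limit $\epsilon\to0$. It is therefore unnecessary for $m$ to be fixed, or for any single step of the chain to contract.

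\begin{proposition}[Growing Look-Ahead and Multi-Step Contraction]\label{pr:multi}
Let $m=m_n$ depend on $n$, and let $r_n\geq1$ be integers such that $\delta(\Kn_{i,i+r_n})\leq1/2$ for $1\leq i\leq n-r_n$. If
$$
\max_{1\leq i\leq n}\|f_{n,i}\|_\infty\leq C_n
\quad\text{and}\quad
C_n^2(m_n+r_n)^2=o(\Var[S_n]),
$$
then \eqref{eq:CLT} holds.
\end{proposition}

\begin{proof}
Take $b=m+r$. Only \eqref{eq:half} needs to be checked. If $1\leq i\leq n-r$, then $K_{i,i+b}$ begins with the factor $K_{i,i+r}$, which has $\delta\leq1/2$. For any other $i$, the first or the last step of $K_{i,i+b}$ is one of the added kernels, which have $\delta=0$. In both cases \eqref{eq:osc} gives \eqref{eq:half}.
\end{proof}

This also sheds light on an obstacle noted by \citet{AS}. They showed that the chain of pairs $(X_{n,i},X_{n,i+1})$ can have ergodic coefficient zero, so their theorem does not follow from Dobrushin's by enlarging the state space. That degeneracy comes from the overlap of neighboring windows, which ends after $m$ steps. A martingale that is updated only once every $b>m$ steps is not affected by it.

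\end{document}
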